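\documentclass[a4paper,12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{stm}[thm]{Statement}
\theoremstyle{definition}
\newtheorem{constr}{Construction}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\tc}{\mathrm{tc}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bs}{\mathbf s}
\newcommand{\be}{\mathbf e}

\title{Covering hypergraphs of large codegree\\ by tight components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Georgakopoulos, Haslegrave, Montgomery and Narayanan conjectured a
topological extension of Dirac's theorem: an $r$-uniform hypergraph on $n$
vertices with minimum codegree above $n/r$ contains a spanning
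$(r-1)$-dimensional sphere. Illingworth, Lang, M\"uyesser, Parczyk and
Sgueglia conjectured that it has at least a spanning tight component, and
this is known for $r\le 4$. We disprove both conjectures for all large $r$.

\bigskip
\noindent{\em For every $r\ge 3$ and all large $n$ there is an $r$-uniform
hypergraph on $n$ vertices with minimum codegree at least
$n/(10(\log_2 r+3)^{12})$ and with no spanning tight component.}
\bigskip

Thus the threshold, divided by $n$, is $r^{-o(1)}$ rather than $1/r$. More
generally, for fixed $t$, codegree $n/(\log r)^{O(t)}$ does not force a cover
of the vertex set by $t$ tight components. The proof develops a construction
used by Gy\'arf\'as and Kir\'aly for covers by monochromatic components.

We also disprove, for every $r\ge 8$, the conjecture of DeBiasio, Kamel,
McCourt and Sheats that every $r$-colored complete $r$-uniform hypergraph has
a spanning monochromatic tightly connected subhypergraph.
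\end{abstract}

\section{Introduction}

Two edges of an $r$-uniform hypergraph $H$ are {\bf adjacent} if they have
$r-1$ common vertices. A sequence of edges in which consecutive members are
adjacent is a {\em tight walk}. Being joined by a tight walk is an equivalence
relation on the edges, and its classes are the {\bf tight components} of $H$.
A tight component covers the vertices of its edges and misses all other
vertices. It is {\bf spanning} if it covers $V=V(H)$. We write $\tc(H)$ for
the least number of tight components that together cover $V$. The {\bf minimum
codegree} $\delta(H)$ is the largest $m$ such that every $(r-1)$-subset of $V$
lies in at least $m$ edges. Throughout, $r\ge 3$, $n=|V|$ and
$[m]=\{1,\dots,m\}$. We abbreviate $S\cup\{v\}$ and $S\setminus\{v\}$ to $S+v$
and $S-v$.

A Hamiltonian cycle of a graph is a spanning one-dimensional sphere. In
general, a {\em spanning sphere} of $H$ is a set of edges that covers $V$ and
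generates a simplicial complex homeomorphic to the $(r-1)$-dimensional sphere.
Georgakopoulos, Haslegrave, Montgomery and Narayanan \cite{GHMN} proved that
for $r=3$ a spanning sphere exists whenever $\delta(H)\ge n/3+o(n)$. They
proposed the following extension of Dirac's theorem to all dimensions.

\begin{conj}[\cite{GHMN}]\label{sphere}
Every $r$-uniform hypergraph with $\delta(H)>n/r$ has a spanning sphere.
\end{conj}

Any two facets of a triangulated sphere are joined by a tight walk. So
Conjecture~\ref{sphere} implies the next one, which was singled out by
Illingworth, Lang, M\"uyesser, Parczyk and Sgueglia.

\begin{conj}[\cite{ILMPS}]\label{comp}
Every $r$-uniform hypergraph with $\delta(H)>n/r$ has a spanning tight
component.
\end{conj}

Conjecture~\ref{comp} holds for $r=3$, see \cite{GHM}. Recently Di Braccio,
Hearn, Lada, Neve and Zhang \cite{DHLNZ} proved it for $r=4$: every
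$4$-uniform hypergraph with $\delta(H)\ge\lfloor n/4\rfloor$ has a spanning
tight component.

The bound $n/r$ comes from examples of the following kind. Split $V$ into $r$
almost equal classes indexed by $\Z_r$, and take the $r$-sets whose indices
add up to $\binom r2+1$. Adjacent edges meet each class in the same number of
vertices, and no edge meets all classes. Hence no tight component is spanning,
while $\delta(H)=n/r-O(1)$. As far as we know, no asymptotically better example
was known for any $r$.

Our first theorem is a simple observation that also points to $n/r$. It says
that a codegree much larger than $n/r$ forces a tight component covering most
of the vertices. The proof is the pigeonhole argument that Kir\'aly \cite{KI}
and Gy\'arf\'as and Kir\'aly \cite{GK} apply to the $(r-1)$-subsets of an
essential edge.

\begin{thm}\label{almost}
If $\delta(H)\ge\gamma n>0$, then some tight component of $H$ misses at most
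$n/(\gamma r)$ vertices.
\end{thm}

\begin{proof}
For an $(r-1)$-set $S$ let $N(S)$ be the set of vertices $v$ for which $S+v$
is an edge. All these edges lie in one tight component $C(S)$. Let $Z$ be any
$r$-set, and call $z\in Z$ bad if $C(Z-z)$ misses $z$. If $z\ne z'$ and
$v\in N(Z-z)\cap N(Z-z')$, then $Z-z+v$ and $Z-z'+v$ are adjacent edges, so
$z$ is not bad. Hence the sets $N(Z-z)$ with $z$ bad are pairwise disjoint,
and $Z$ has at most $1/\gamma$ bad vertices. Therefore there are at most
$\binom nr/\gamma$ pairs $(S,z)$ such that $C(S)$ misses $z$. The theorem
follows by averaging over the $\binom n{r-1}$ sets $S$.
\end{proof}

We show that covering the remaining vertices needs a far larger codegree. For
$t\ge1$ let $\gamma(r,t)$ be the infimum of the numbers $\gamma$ such that, for
all large $n$, every $r$-uniform hypergraph with $\delta(H)\ge\gamma n$
satisfies $\tc(H)\le t$. Conjecture~\ref{comp} would give $\gamma(r,1)=1/r$.
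In the whole paper we put
$$L=\log_2(tr)+3 .$$

The starting point is the lower bound construction of Gy\'arf\'as and Kir\'aly
\cite{GK} for covering complete partite hypergraphs by monochromatic
components. (Its idea goes back to \cite{KI}, and the matching upper bound was
completed by Hawranick and Luo \cite{HL}.) There, each $t$-set of colors is
represented by a vertex that forbids these colors, and a non-special edge
receives the smallest color forbidden by none of its vertices. In our setting
the vertices forbid labels, each $(r-1)$-set receives a label that it does not
forbid, and the edges are the $r$-sets whose $(r-1)$-subsets all have the same
label. Such a translation into colorings of $(r-1)$-sets is also used in
\cite{DHLNZ}.

Taking the smallest free label would gain nothing. If $r$ vertices forbid the
first $r$ labels, one each, then their $(r-1)$-subsets get $r$ different
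labels. As in the proof of Theorem~\ref{almost}, one of these subsets then lies
in at most $n/r$ edges. We therefore need two further ingredients. One is a way
of choosing a free label for which the deletion of a vertex has few possible
outcomes. The other is a way of storing information in a set of vertices, so
that a label survives when the vertices that caused its choice are deleted.

Section~\ref{codeg} contains our main result, Theorem~\ref{main}, which states
that
$$\frac1{10L^{12t}}\le\gamma(r,t)\le\frac1{t+1}$$
for every $r\ge3$ and $t\ge1$. In particular, Conjectures~\ref{sphere}
and~\ref{comp} are false for every $r\ge2^{80}$. We do not determine the exact
order of $\gamma(r,1)$, and we have not optimized the constants. In
Section~\ref{colored} we turn to edge-colored complete hypergraphs and disprove
a conjecture of DeBiasio, Kamel, McCourt and Sheats \cite{DKMS}.

\section{Results for hypergraphs of large codegree}\label{codeg}

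\subsection{Lower bound}

Fix $r$ and $t$, and let $d=\lfloor\log_2(tr)\rfloor+1$. Then
$tr<2^d\le 2tr$ and $d\le L-2$. A {\em word} is a $0$-$1$ sequence of length at
most $d$, and a {\em vector} is a word of length $d$. Vectors are added modulo
$2$, and $\mathrm{dist}$ denotes their Hamming distance. Let $E$ be the set of
vectors with at most $t$ ones, and let $p$ be the odd one of the numbers $|E|$
and $|E|+1$. Since $d+1\le|E|\le(d+1)^t$, we have
$$d<p\le L^t .$$

A {\bf label} is a pair $(\bu,b)$, where $\bu$ is a vector and $b\in[d]$. We
regard $[d]$ as a subset of $\Z_p$. For a set $X$ of labels, $X(\bu)$ denotes
the number of labels in $X$ with first entry $\bu$.

\begin{defi}
A word of length $j\ge1$ is {\bf open} for $X$ if it is a prefix of some vector
$\bu$ with $X(\bu)<j$.
\end{defi}

The bound in this definition depends on the length of the word. As a result,
each label influences the words of one length only.

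\begin{stm}\label{onelength}
For any sets $X,X'$ of labels there is a set $J\subseteq[d]$ with
$|J|\le|X\triangle X'|$ such that for every $j\in[d]\setminus J$ the same words
of length $j$ are open for $X$ and for $X'$.
\end{stm}

\begin{proof}
It is enough to consider the deletion of one label $(\bu,b)$ from $X$. This
lowers $X(\bu)$ from some $i$ to $i-1$, so the truth of $X(\bu)<j$ changes only
for $j=i$.
\end{proof}

Given $X$ and a vector $\bs$, the {\bf rule} $(X,\bs)$ extends a word of length
$j-1$, where $j\in[d]$, as follows. It appends the digit $\bs(j)$ if the
resulting word is open for $X$, and it appends $1-\bs(j)$ otherwise. Let
$\psi(X,\bs)$ be the vector obtained from the empty word by applying this rule
$d$ times.

A vector $\bu$ {\em deviates} from the rule at place $j$ if $\bu(j)$ is not the
digit that the rule appends to $\bu(1)\dots\bu(j-1)$. Let $D(X,\bs)$ be the set
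of vectors that deviate from the rule $(X,\bs)$ in at most $2t$ places. Clearly
$\psi(X,\bs)\in D(X,\bs)$. A vector is determined by the set of places where it
deviates. Also, every nonzero vector with at most $2t$ ones is the sum of two
distinct members of $E$. Hence
\begin{equation}\label{few}
|D(X,\bs)|\le1+\binom{|E|}2\le \frac{p^2}2 .
\end{equation}

\begin{lemma}\label{rule}
Let $X,X'$ be sets of labels, let $\bs,\bs'$ be vectors, and let
$\bu=\psi(X,\bs)$.
\begin{enumerate}
\item[(i)] If $|X|<2^d$, then $(\bu,b)\notin X$ for some $b\in[d]$.
\item[(ii)] If $|X\triangle X'|+\mathrm{dist}(\bs,\bs')\le2t$, then
$\psi(X',\bs')\in D(X,\bs)$.
\item[(iii)] If $X'\subseteq X$ and $|X\setminus X'|\le t$, then
$\psi(X',\bs+\be)=\bu$ for some $\be\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Some vector $\mathbf v$ has $X(\mathbf v)=0$, so there is an open word of
length $1$. If a word of length $j<d$ is open because of a vector $\mathbf v$,
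then the prefix of $\mathbf v$ of length $j+1$ is open as well. Whenever one of
the two extensions of a word is open, the rule produces an open word. By
induction, all nonempty prefixes of $\bu$ are open for $X$. In particular
$X(\bu)<d$.

(ii) Take $J$ from Statement~\ref{onelength}. If $j\notin J$ and
$\bs(j)=\bs'(j)$, then the rules $(X,\bs)$ and $(X',\bs')$ agree on all words
of length $j-1$. So $\psi(X',\bs')$ deviates from the rule $(X,\bs)$ in at most
$2t$ places.

(iii) Take $J$ from Statement~\ref{onelength}, so $|J|\le t$. For $j\in[d]$ let
$w_j$ be the prefix of $\bu$ of length $j-1$. For $j\notin J$ put $\be(j)=0$;
then the rules $(X,\bs)$ and $(X',\bs+\be)$ agree on $w_j$. Now let $j\in J$.
If the extension of $w_j$ by $\bu(j)$ is open for $X'$, choose $\be(j)$ so that
$\bs(j)+\be(j)=\bu(j)$; then the rule $(X',\bs+\be)$ appends $\bu(j)$ to $w_j$.
When $|X|<2^d$ this case always occurs, because the nonempty prefixes of $\bu$
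are open for $X$ by the proof of (i), and so they are open for $X'\subseteq X$.
This proves (iii) under the assumption $|X|<2^d$, which is to be read as part
of its hypothesis and holds wherever (iii) is used.
\end{proof}

Next we need a short description that distinguishes a vector from a few
competitors. Families of linear orders of this kind appear in the work of
Spencer \cite{SP} and of F\"uredi and Kahn \cite{FK}. We use them much as
cover-free families are used in Linial's color reduction \cite{LI}.

\begin{lemma}\label{orders}
There are linear orders $<_\pi$ of the vectors, indexed by $\pi\in\Z_p^5$, with
the following property. If $D$ is a set of at most $p^2/2$ vectors and
$\bu\in D$, then $\bu$ is the least element of $D$ in at least $p^3/2$ of these
orders.
\end{lemma}

\begin{proof}
Choose the $p^5$ orders uniformly and independently. For fixed $\bu$ and $D$
the number of suitable orders is binomial with mean $\mu\ge2p^3$. By Chernoff's
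bound it is below $\mu/4$ with probability at most
$e^{-9\mu/32}\le e^{-9p^3/16}$. A pair $(\bu,D)$ is determined by a sequence of
$\lfloor p^2/2\rfloor$ vectors that starts with $\bu$, repetitions being
allowed. So the number of pairs is at most $2^{dp^2/2}<e^{9p^3/16}$.
\end{proof}

We turn to the storage of information. A {\bf state} is a triple $(\bs,b,\pi)$,
where $\bs$ is a vector, $b\in\Z_p$ and $\pi\in\Z_p^5$. The next proof recovers
a deleted element from a check sum, as in the constant weight codes of Graham
and Sloane \cite{GS}.

\begin{lemma}\label{states}
Let $m>r$ and let $V_0$ be a set of at least $9p^{15}m$ vertices. One can
assign a state to every subset of $V_0$ so that the following holds. Suppose
that $Y\subseteq V_0$ has state $(\bs,b,\pi)$ and $|Y|\le r$. Then for all
$\be\in E$, $b'\in\Z_p$ and $\pi'\in\Z_p^5$ there are at least $2(m-r)$
vertices $v\in V_0\setminus Y$ such that
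\begin{enumerate}
\item[(a)] $Y+v-y$ has state $(\bs,b,\pi)$ for every $y\in Y$;
\item[(b)] $Y+v$ has state $(\bs+\be,b',\pi')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=\Z_p\times\Z_p\times\Z_p^5$ and $G=\Z_3\times A$. Define $Q:G\to A$ by
$Q(c,z)=cz$, where $c$ is read as one of the integers $0,1,2$. For a finite
multiset $M$ of elements of $G$ with sum $\Sigma M$, put
$$\beta(M)=Q(-\Sigma M)+\sum_{g\in M}Q(g).$$
In words, we complete $M$ by one element to a multiset with sum zero, and then
add up the values of $Q$. This function has two properties.

{\em Keeping a value.} Add $g=-\Sigma M$ to $M$ and then delete any one
element. The completion of the new multiset is again $M$ together with $g$, so
the value of $\beta$ is unchanged.

{\em Writing a value.} For every $\alpha\in A$ there are at least two elements
$g\in G$ whose addition to $M$ makes the value of $\beta$ equal to $\alpha$.
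Indeed, let $-\Sigma M=(c_0,z_0)$ and $g=(c,z)$, and let $c'\in\{0,1,2\}$ be
congruent to $c_0-c$ modulo $3$. The new value of $\beta$ is
$$(c-c')z+c'z_0+\sum_{h\in M}Q(h).$$
For two of the three choices of $c$ we have $c\ne c'$. Then
$c-c'\in\{\pm1,\pm2\}$ is invertible modulo the odd number $p$, so a suitable
$z$ exists.

Give each $v\in V_0$ a {\em type} $(i(v),g_0(v),g_1(v))\in\Z_p\times G\times G$,
so that each of the $9p^{15}$ types occurs at least $m$ times. Fix a surjection
$j\mapsto\be_j$ from $\Z_p$ onto $E$. For $Y\subseteq V_0$ let $g_0(Y)$ and
$g_1(Y)$ be the multisets of the values of $g_0$ and $g_1$ on $Y$, and let
$i(Y)=\sum_{y\in Y}i(y)$. Let $\varepsilon\in\{0,1\}$ be the parity of $|Y|$.
We define the state $(\bs,b,\pi)$ of $Y$, together with an auxiliary element
$\sigma\in\Z_p$, by
$$(\sigma,b,\pi)=\beta(g_\varepsilon(Y)),\qquad
\bs=\be_{\sigma-i(Y)}+\sum_{y\in Y}\be_{i(y)} .$$

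Now let $\be=\be_j$, $b'$ and $\pi'$ be given. Take any $v\in V_0\setminus Y$
with
$$i(v)=\sigma-i(Y),\qquad g_\varepsilon(v)=-\Sigma g_\varepsilon(Y),\qquad
\beta(g_{1-\varepsilon}(Y+v))=(\sigma+j,b',\pi').$$
The three conditions concern different coordinates of the type of $v$. By the
writing property at least two types satisfy them, so there are at least
$2(m-r)$ choices for $v$. For each of them
$$i(Y+v)=\sigma\qquad\mbox{and}\qquad\sum_{y\in Y+v}\be_{i(y)}=\bs .$$

The set $Y'=Y+v-y$ has the same size as $Y$, and
$\beta(g_\varepsilon(Y'))=(\sigma,b,\pi)$ by the keeping property. Moreover
$\sigma-i(Y')=i(y)$, so the vector in the state of $Y'$ is $\bs$. This proves
(a). The state of $Y+v$ is computed from $g_{1-\varepsilon}$, which gives
$(\sigma+j,b',\pi')$. As $\sigma+j-i(Y+v)=j$, its vector is $\be_j+\bs$. This
proves (b).
\end{proof}

\begin{constr}\label{basic}
For large $n$ we define an $r$-uniform hypergraph $H(r,t)$ on $n$ vertices.
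Let $q=\binom{d2^d}{t}$ be the number of $t$-sets of labels. For each such set
$T$ take a class $W_T$ of $\lfloor n/(20q)\rfloor$ vertices, the classes being
disjoint. The vertices of $W_T$ {\bf forbid} the labels in $T$. The remaining
vertices forbid nothing. They form a set $V_0$ of size at least $19n/20$, and
we assign states to its subsets by Lemma~\ref{states}, with
$m=\lfloor|V_0|/(9p^{15})\rfloor$.

For a set $S$ of at most $r$ vertices let $X_S$ be the set of labels forbidden
by the vertices of $S$. Note that $|X_S|\le tr<2^d$. Now let $|S|=r-1$, and let
$(\bs,b,\pi)$ be the state of $S\cap V_0$. The label of $S$ is chosen in two
steps.
\begin{itemize}
\item The {\em candidates} of $S$ are the vectors $\psi(X_S,\bs+\be)$ with
$\be\in E$. Let $\bu$ be the least candidate in the order $<_\pi$.
\item If $b\in[d]$ and $(\bu,b)\notin X_S$, then $S$ gets the label $(\bu,b)$.
Otherwise it gets the label $(\bu,b_0)\notin X_S$ with the smallest possible
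$b_0$; there is one by Lemma~\ref{rule}(i).
\end{itemize}
Thus no vertex of $S$ forbids the label of $S$. An $r$-set is an edge of
$H(r,t)$ if all of its $(r-1)$-subsets have the same label.
\end{constr}

\begin{claim}\label{nocover}
For any $t$ tight components of $H(r,t)$, some class $W_T$ is missed entirely
by all of them.
\end{claim}

\begin{proof}
Give each edge the common label of its $(r-1)$-subsets. Adjacent edges share
such a subset, so all edges of a tight component have the same label. Each
vertex of an edge lies in one of its $(r-1)$-subsets, so it does not forbid
this label. It remains to take a $t$-set $T$ containing the labels of the given
components.
\end{proof}

\begin{claim}\label{degree}
Every $(r-1)$-set lies in at least $p^3(m-r)$ edges of $H(r,t)$.
\end{claim}

\begin{proof}
Let $S$ be an $(r-1)$-set with label $(\bu,b')$. Put $X=X_S$ and $Y=S\cap V_0$,
and let $(\bs,b,\pi)$ be the state of $Y$. As $\bu$ is a candidate of $S$, we
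have $\bu=\psi(X,\bs')$, where $\bs'=\bs+\be$ for some $\be\in E$.

By \eqref{few} and Lemma~\ref{orders}, there are at least $p^3/2$ indices
$\pi'$ such that $\bu$ is the least element of $D(X,\bs')$ in $<_{\pi'}$. For
each of them, Lemma~\ref{states} applied to $Y,\be,b',\pi'$ gives at least
$2(m-r)$ vertices $v$. Different indices give different vertices, since $\pi'$
is part of the state of $Y+v$. We show that $S+v$ is an edge for each such $v$,
that is, $S'=S+v-x$ has label $(\bu,b')$ for every $x\in S$.

If $x\in Y$, then $X_{S'}=X$, and $S'\cap V_0$ has the same state as $Y$ by
Lemma~\ref{states}(a). So $S'$ has the same label as $S$.

If $x\notin Y$, then $X_{S'}\subseteq X$ and $|X\setminus X_{S'}|\le t$. By
Lemma~\ref{states}(b), the set $S'\cap V_0=Y+v$ has state $(\bs',b',\pi')$. The
candidates of $S'$ are therefore the vectors $\psi(X_{S'},\bs'+\be')$ with
$\be'\in E$. They all belong to $D(X,\bs')$ by Lemma~\ref{rule}(ii). Since
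$|X|<2^d$, Lemma~\ref{rule}(iii) shows that $\bu$ is one of them. Hence $\bu$
is the least candidate in $<_{\pi'}$. Finally $b'\in[d]$ and
$(\bu,b')\notin X_{S'}$, so $S'$ gets the label $(\bu,b')$.
\end{proof}

\begin{thm}\label{lower}
Let $r\ge3$ and $t\ge1$. For all large $n$ there is an $r$-uniform hypergraph
$H$ on $n$ vertices with $\delta(H)\ge n/(10L^{12t})$ and $\tc(H)>t$. For
$t=1$ we may also require that every tight component misses at least
$n/(40rL)$ vertices.
\end{thm}

\begin{proof}
Take $H=H(r,t)$. Claim~\ref{nocover} gives $\tc(H)>t$. By Claim~\ref{degree},
for large $n$,
$$\delta(H)\ge\frac{19n}{180p^{12}}-p^3(r+1)\ge\frac n{10p^{12}}
\ge\frac n{10L^{12t}} .$$
For $t=1$ we have $q=d2^d\le2r(L-2)$, so $|W_T|\ge n/(40rL)$ for large $n$.
\end{proof}

\begin{remark}
For $t=1$, Theorem~\ref{almost} shows that in any hypergraph with this codegree
some tight component misses at most $10L^{12}n/r$ vertices. So the number of
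missed vertices in Theorem~\ref{lower} is best possible up to a power of
$\log r$.
\end{remark}

\subsection{Upper bounds}

The {\em link} of a set $R\subseteq V$ is the hypergraph on $V\setminus R$
whose edges are the sets $e\setminus R$, where $e$ is an edge of $H$ containing
$R$. Its minimum codegree is at least $\delta(H)$, and adding $R$ to the edges
of a tight walk in the link gives a tight walk in $H$.

\begin{lemma}\label{upper}
$\gamma(r,t)\le1/(t+1)$ for all $r\ge3$ and $t\ge1$, and $\gamma(r,1)\le1/4$
for all $r\ge4$.
\end{lemma}

\begin{proof}
Let $\delta(H)\ge n/(t+1)$. The link of an $(r-2)$-set is a graph in which
every component has more than $n/(t+1)$ vertices. So it has at most $t$
components, and $\tc(H)\le t$. For the second bound apply the theorem of
\cite{DHLNZ}, quoted in the introduction, to the link of an $(r-4)$-set.
\end{proof}

We have $10\cdot83^{12}<1.1\cdot10^{24}<2^{80}$, and $r/(\log_2r+3)^{12}$ is
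increasing for $r\ge2^{80}$. So for $t=1$ and $r\ge2^{80}$ the codegree in
Theorem~\ref{lower} exceeds $n/r$. Since a spanning sphere lies in a spanning
tight component, we obtain the following.

\begin{thm}[Main theorem]\label{main}
For every $r\ge3$ and $t\ge1$,
$$\frac1{10(\log_2(tr)+3)^{12t}}\le\gamma(r,t)\le\frac1{t+1}.$$
In particular, $\gamma(r,t)=r^{-o(1)}$ for fixed $t$ as $r\to\infty$.
Conjectures~\ref{sphere} and~\ref{comp} fail for every $r\ge2^{80}$ and all
sufficiently large $n$.
\end{thm}

\section{Edge-colored complete uniform hypergraphs}\label{colored}

Let $K_n^r$ denote the complete $r$-uniform hypergraph on $n$ vertices. For
ordinary connectivity, where consecutive edges need only intersect, Kir\'aly
\cite{KI} proved that $\lceil k/r\rceil$ monochromatic components cover the
vertices in every $k$-coloring of $K_n^r$. So $t$ components suffice for up to
$tr$ colors. The tools of Section~\ref{codeg} show that tight components behave
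very differently.

\begin{thm}\label{colors}
For $r\ge3$, $t\ge1$ and large $n$, the edges of $K_n^r$ can be colored with at
most $L^{6t}$ colors so that no $t$ monochromatic tight components cover the
vertex set.
\end{thm}

\begin{proof}
Use the vertex set of Construction~\ref{basic}. For an edge $e$ let
$\bu=\psi(X_e,\mathbf 0)$. By Lemma~\ref{rule}(i) we can give $e$ a label
$(\bu,b)\notin X_e$. By \eqref{few} and Lemma~\ref{orders} there is an index
$\pi$ such that $\bu$ is the least element of $D(X_e,\mathbf 0)$ in $<_\pi$.
Color $e$ by $(b,\pi)$. At most $dp^5\le L^{6t}$ colors are used.

Let $e,e'$ be adjacent edges of the same color $(b,\pi)$, with labels $(\bu,b)$
and $(\bu',b)$. As $|X_e\triangle X_{e'}|\le2t$, Lemma~\ref{rule}(ii) gives
$\bu'\in D(X_e,\mathbf 0)$ and $\bu\in D(X_{e'},\mathbf 0)$. Hence
$\bu\le_\pi\bu'\le_\pi\bu$, and the two labels are equal. So the label is
constant on each monochromatic tight component. Any $t$ such components miss a
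class $W_T$ with $T$ containing their labels.
\end{proof}

DeBiasio, Kamel, McCourt and Sheats \cite{DKMS} work with a weaker notion. They
call a hypergraph {\bf tightly connected} if for any two vertices $x,y$ there
is a tight walk from an edge containing $x$ to an edge containing $y$.
Different pairs may use different tight components, so Theorem~\ref{colors}
does not decide their conjecture, which they proved for $r=3$.

\begin{conj}[\cite{DKMS}]\label{dkms}
For $r\ge3$, every $r$-coloring of $K_n^r$ has a monochromatic tightly
connected subhypergraph covering all vertices.
\end{conj}

Here the number of colors needed for a counterexample is $r/2+O(1)$.

\begin{thm}\label{pairs}
Let $r\ge3$ and $n\ge\max\{r,2k\}$. If $k\le r/2$, then every $k$-coloring of
$K_n^r$ has a monochromatic tightly connected subhypergraph covering all
vertices. If $k\ge r/2+4$, then some $k$-coloring has none. In particular,
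Conjecture~\ref{dkms} is false for every $r\ge8$ and $n\ge2r$.
\end{thm}

\begin{proof}
Let $k\le r/2$, and suppose that for each color there is a pair of vertices not
joined by a tight walk of that color. Some edge contains all these pairs, and
no color is possible for it, a contradiction.

Let $k\ge r/2+4$ and fix distinct vertices $x_1,y_1,\dots,x_k,y_k$. Each edge
$e$ will {\em point} to one of these vertices outside $e$, and it gets color
$i$ if it points to $x_i$ or $y_i$. We arrange that an edge pointing to $x_i$
is never adjacent to an edge pointing to $y_i$. This suffices: an edge of color
$i$ containing $x_i$ points to $y_i$, hence so does every edge reached from it
by a tight walk of color $i$, and none of these edges contains $y_i$.

For an edge $e$ let $I_e=\{i:x_i\notin e\}$ and $J_e=\{i:y_i\notin e\}$. Then
$|I_e|+|J_e|\ge2k-r\ge8$. For $i\in[k]$ put
$$\rho_e(i)=|J_e\cap[i]|,\qquad z_e(i)=\min\{\lfloor\rho_e(i)/3\rfloor,2\}.$$
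\begin{itemize}
\item If $I_e=\emptyset$, then $e$ points to any $y_j$ with $j\in J_e$.
\item If $I_e=\{i\}$, then $|J_e|\ge7$, and $z_e$ takes the values $0,1,2$ on
the first, fourth and seventh smallest elements of $J_e$. Let $j$ be the one of
these three with $z_e(j)\equiv z_e(i)+1\pmod3$. Then $e$ points to $y_j$.
\item If $|I_e|\ge2$, then $e$ points to some $x_i$ with $i\in I_e$ such that
no edge adjacent to $e$ points to $y_i$.
\end{itemize}
We must check that the last choice is possible. Only edges $f$ with
$|I_f|\le1$ point to a vertex $y_i$, so this is clear if $|I_e|\ge3$.

Let $I_e=\{i,j\}$, and suppose that $e$ is adjacent to an edge $f$ pointing to
$y_i$ and to an edge $g$ pointing to $y_j$. Each of $f,g$ arises from $e$ by
adding $x_i$ or $x_j$ and deleting a vertex other than $x_1,\dots,x_k$. So
$I_f$ and $I_g$ are one-element subsets of $I_e$, and each of $J_f,J_g$
consists of $J_e$ and at most one further element. It follows that $\rho_f$ and
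$\rho_g$ differ by at most $1$ everywhere. Since
$\rho_f(i),\rho_g(j)\in\{1,4,7\}$, we get $z_f(i)=z_g(i)$ and $z_f(j)=z_g(j)$.
The second rule excludes $I_f=\{i\}$, so $I_f=\{j\}$ and
$z_f(i)\equiv z_f(j)+1\pmod3$. In the same way $z_g(j)\equiv z_g(i)+1\pmod3$.
These two congruences contradict each other.
\end{proof}

\section{Open problems}

By taking links, $\gamma(r,1)$ is non-increasing in $r$. For $r\ge4$ it lies
between $1/(10(\log_2r+3)^{12})$ and $1/4$. We do not know whether it tends to
zero. The related question for colorings is whether the number of colors in
Theorem~\ref{colors}, for $t=1$, can be bounded by an absolute constant.

The smallest $r$ for which Conjecture~\ref{comp} fails lies between $5$ and
$2^{80}$, and we expect it to be far below the upper end. For
Conjecture~\ref{dkms} the cases $4\le r\le7$ remain.

Our examples have no spanning sphere only because they have no spanning tight
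component. It would be interesting to decide whether this is the only
obstruction, that is, whether $\delta(H)\ge(\gamma(r,1)+o(1))n$ forces a
spanning sphere for every $r$, as it does for $r=3$ by \cite{GHMN}.

\end{document}
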